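\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\bq}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{{\cal M}}

\begin{document}
\begin{frontmatter}

\title{Folding of the phase space at strong kicking: the spectrum of
small Lyapunov exponents of the kicked rotator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how often a rotator with a large kicking strength $K$ has a
small finite time Lyapunov exponent. For almost every fixed sequence of
random kick phases we prove that the spectrum of exponents is
$F(\lambda)=\lambda-\ln(\pi K/\ln K)+o(1)$ on the whole interval
$0\le\lambda\le\frac34\ln K$, and we find its curved continuation towards
$\ln K$. All moments $\langle e^{-m\lambda t}\rangle$ with $m\ge1$ then
decay at the rate $\ln(\pi K/\ln K)+o(1)$. For the ordinary deterministic
rotator, at every large $K$, we prove the same formula as a lower bound,
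with $3\pi$ in place of $\pi$. This exceeds the heuristic estimate
$F(0)\gtrsim-\ln(K/2)$ of Silvestrov and Ponomarev by $\ln\ln K-O(1)$.
\end{abstract}

\end{frontmatter}

In a chaotic Hamiltonian system the norm of the stability matrix $\M(t)$
typically grows like $e^{\lambda_0t}$. On a small part of the phase
space, however, the finite time Lyapunov exponent
$\lambda_t=t^{-1}\ln\|\M(t)\|$ stays far below $\lambda_0$. Such rare
trajectories control the negative moments
$\langle e^{-m\lambda_tt}\rangle$, and with them observables like the
averaged Loschmidt echo~\cite{losch}. Their fraction behaves as
$e^{tF(\lambda)}$, where $F$ is called the spectrum.

Silvestrov and Ponomarev~\cite{SP} traced these trajectories to folds of
the phase plane, by estimates similar to earlier ones for
attractors~\cite{attr}. They argued heuristically that
$F(0)\gtrsim-\lambda_0$ and $F'(0)\le1$, so that all moments with $m\ge1$
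share one decay rate. Their simulations suggested $F'(0)=1$, and the rate
was not calculated. For products of independent matrices the special role
of $m=1$ follows from a symmetry of the generalized Lyapunov
exponent~\cite{Vanneste}, but this concerns an average over the forcing.
For the kicked rotator, cumulants were studied in Ref.~\cite{TL}. With
noise, positivity of the exponent~\cite{BXY} and noise averaged upper
bounds on large deviations~\cite{Tenaglia} are known. Without noise,
Duarte~\cite{Duarte} constructed thick horseshoes and their tangencies,
and positive metric entropy at large $K$ was proved
recently~\cite{OpenAI,Slij}. The latter proofs bound the area of certain
folded trajectories from above. We know of no earlier rigorous lower bound
on this area of the right order, and of no calculation of the spectrum
near zero for a fixed sequence of kicks.

In this letter we give both. The result contains a factor $(\ln K)^t$
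which is absent from the estimate of Ref.~\cite{SP}. It arises because on
the way into and out of a fold every order of magnitude of the one step
stretching, from $\sqrt K$ to $K$, contributes equally.

The model is the rotator with phases $\varphi_j$, on the torus $x,p$
modulo $2\pi$:
\bq\label{map}
p_{j+1}=p_j+K\sin(x_j+\varphi_j),\qquad x_{j+1}=x_j+p_{j+1}.
\ee
For $\varphi_j=0$ this is the standard map, with Chirikov's estimate
$\lambda_0=\ln(K/2)$~\cite{Chirikov}. Independent uniform phases give a
random kick model with one harmonic of fixed amplitude. The phases are
always kept fixed, and $\langle\cdot\rangle$ is the average over initial
conditions. Let $P(\lambda,t)$ be the fraction of the torus where
$\lambda_t\le\lambda$. For $\lambda>0$ let $F_-(\lambda)$ and
$F_+(\lambda)$ be the lower and upper limits of $t^{-1}\ln P(\lambda,t)$
as $t\to\infty$, and let $F_\pm(0)=\lim_{\lambda\downarrow0}F_\pm(\lambda)$.

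We state the results before deriving them. Put $L=\ln K$,
$\alpha=\lambda/L$ and
\begin{gather}
\Gamma(\theta)=\ln\Big(2\int_{1/2}^1e^{\theta u}du\Big),\qquad
I(\alpha)=\sup_{\theta\ge0}\,[\theta\alpha-\Gamma(\theta)],\nonumber\\
\Phi(\lambda)=\lambda-\ln\frac{\pi K}{L}-I(\alpha).
\end{gather}
Note that $I=0$ for $\alpha\le3/4$. \emph{For every large $K$ and every
sequence of phases, in particular for the standard map,}
\bq\label{every}
F_-(\lambda)\ge\Phi(\lambda)-\max(0,1-4\alpha/3)\ln3-o(1).
\ee
\emph{For every large $K$ and almost every sequence of independent uniform
phases,}
\bq\label{typical}
F_\pm(\lambda)=\Phi(\lambda)+o(1).
\ee
The errors are bounded by nonrandom quantities which vanish as
$K\to\infty$, uniformly for $0\le\alpha\le1-\delta$ with any fixed
$\delta>0$.

Below, $O(\cdot)$ and $o(1)$ refer to $K\to\infty$ and are uniform in time
and in the phases. The sign $\approx$ means a ratio $1+o(1)$, and $\asymp$
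means a ratio between two positive absolute constants. The positive
constants $c,C$ may depend on $K$ but not on time.

In the variables $q_j=x_j+\varphi_j$ the map reads
\bq\label{rec}
q_{j+1}+q_{j-1}=\psi(q_j)+\omega_j\pmod{2\pi},\qquad \psi(q)=2q+K\sin q,
\ee
where $\omega_j\in[-\pi,\pi)$ equals
$\varphi_{j+1}-2\varphi_j+\varphi_{j-1}$ modulo $2\pi$. Independent
uniform phases give independent uniform $\omega_j$, $j\in\mathbb Z$. The
area element is $dq_jdq_{j+1}$ for any $j$. Let
$v_j=\psi'(q_j)=2+K\cos q_j$. To a time interval we attach the
tridiagonal matrix $H$ with $v_j$ on the diagonal and $-1$ next to it.
Up to a fixed change of basis, $\M$ is the product of the matrices
$\left(\begin{smallmatrix}v_j&-1\\1&0\end{smallmatrix}\right)$. Its
entries are, up to sign, $\det H$ and the three minors obtained by
deleting the first site, the last site, or both. Folds form at the
critical points $\pm q_c$ of $\psi$, where $q_c=\arccos(-2/K)$.

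We first describe pure stretching, using the coding of Aubry and
Abramovici~\cite{AA}. Let $Q=[-\pi/2,3\pi/2)$ and $A=L\sqrt K$. The part
of $Q$ where $|\psi'|\ge A$ consists of two intervals. A \emph{symbol}
$a$ is one of these intervals, $J$, with an integer $k$ such that
$\psi(J)\supset2\pi k+[-25,25]$. Let $h_a:[-25,25]\to J$ be the inverse of
$\psi-2\pi k$, and let $w_a=|\psi'(h_a(0))|$. Since $|\psi''|\le K$, we
have $|\psi'|=w_a(1+O(L^{-2}))$ on the image of $h_a$. The intervals
$h_a([-\pi,\pi])$ have lengths $\approx2\pi/w_a$ and tile the two
intervals $J$, except for end pieces where $|\psi'|\approx A$. For uniform
$q$ the variable $v=\psi'(q)$ has the density
$1/(\pi\sqrt{K^2-(v-2)^2})$, which is $\approx1/(\pi K)$ for $|v|\le K/L$.
Hence, uniformly for bounded $\theta$,
\bq\label{z}
z(\theta)\equiv\sum_aw_a^{-2+\theta/L}
\approx\mathbb E\big[|v|^{-1+\theta/L};|v|\ge A\big]
\approx\frac{L}{\pi K}\,e^{\Gamma(\theta)} .
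\ee
The region $|v|\ge K/L$ contributes only $O(K^{-1}\ln L)$.

Take a word $\sigma=a_1\dots a_l$ and end points $q_0=y$, $q_{l+1}=\eta$
in $[-10,10]$. The equations $q_j=h_{a_j}(q_{j-1}+q_{j+1}-\omega_j)$
define a contraction, so they have a unique solution, which is a
trajectory of~(\ref{rec}). Write $q_1=g_\sigma(y,\eta)$. The Neumann
series for $G=H^{-1}$ gives $|G_{ij}|\le(2/A)^{|i-j|+1}$. By
differentiation, $\partial_yq_j=G_{j1}$, $\partial_\eta q_j=G_{jl}$, and
\begin{gather*}
\partial_\eta g_\sigma=G_{1l}=1/\det H,\qquad
\partial_y^2g_\sigma=-\sum_j\psi''(q_j)G_{j1}^3,\\
\partial_y\ln|\det H|=\sum_j\psi''(q_j)G_{jj}G_{j1}=O(L^{-2}).
\end{gather*}
The last estimate also holds for $\partial_\eta$. Let $D_\sigma$ be the
value of $|\det H|$ at $y=\eta=0$. Then
\bq\label{leaf}
|\partial_yg_\sigma|\le2/A,\quad \partial_y^2g_\sigma=o(1),\quad
|\partial_\eta g_\sigma|\approx1/D_\sigma,\quad
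\partial_y\partial_\eta g_\sigma=o(1)/D_\sigma .
\ee
Joining two blocks of $H$ multiplies their determinants, up to a factor
$1+O(A^{-2})$. Thus, for words placed at consecutive times,
\bq\label{mult}
D_{\sigma\rho}=D_\sigma D_\rho(1+O(L^{-2})),\qquad D_a=w_a(1+O(L^{-2})).
\ee
For the empty word we set $g=\eta$ and $D=1$. All of this applies equally
to words read backwards in time.

Let $3/4\le\alpha\le1-\delta$. Draw $n$ independent symbols with
probabilities $w_a^{-2+\theta/L}/z(\theta)$, and choose $\theta$ so that
the mean of $\ln w_a$ is $\lambda-1/L$. By~(\ref{z}) and the convexity of
$\ln z$ this is possible, and $\theta$ is within $o(1)$ of the nonnegative
root of $\Gamma'(\theta)=\alpha$. The law of large numbers
and~(\ref{mult}) give, for large $n$,
\bq\label{words}
\sum_{|\rho|=n,\ D_\rho\le e^{\lambda n}/n}\frac1{D_\rho}
\ \ge\ z(\theta)^ne^{n[\lambda-\theta\alpha-o(1)]}
=e^{n[\Phi(\lambda)-o(1)]}.
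\ee
The trajectories which follow $\rho$ with both end points in $Q$ fill an
area $\asymp1/D_\rho$ and have $\|\M\|\le CD_\rho$. These sets are
disjoint for different $\rho$. This proves~(\ref{every}) for
$\alpha\ge3/4$.

For smaller exponents we use a fold, which we place at time $0$. Let a
word $\sigma$ occupy the times $1,\dots,l$, with end point $\eta$, and a
word $\tau$ the times $-1,\dots,-n$, with end point $\xi$. The two pieces
join at $q_0=y$ if
\[
f(y,\eta,\xi)\equiv\psi(y)+\omega_0-g_\sigma(y,\eta)-g_\tau(y,\xi)
\in2\pi\mathbb Z .
\]
On $[\pi/4,3\pi/4]$ we have $\partial_y^2f\le-K/2$, and $f$ has a single
maximum $y^*$, close to $q_c$. Denote the maximal value by
$\Pi(\eta,\xi)$. By~(\ref{leaf}) it is monotone in each argument, with
\bq\label{Pi}
|\partial_\eta\Pi|\approx1/D_\sigma,\qquad|\partial_\xi\Pi|\approx1/D_\tau .
\ee
For $l,n\ge2$, call $(\sigma,\tau)$ a \emph{tangent pair} if
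$D_\tau\ge D_\sigma$ and, for some integer $k$, the equation
$\Pi(\eta,\xi)=2\pi k$ has a root $\eta\in[-9,9]$ for every $\xi\in Q$.
Each tangent pair carries a set of trajectories with
\bq\label{fold}
\mbox{area}\ \ge\frac{c}{D_\sigma^2D_\tau},\qquad
\|\M\|\le C\,\frac{D_\tau}{D_\sigma}.
\ee
This is a rigorous form of the single fold estimate of Ref.~\cite{SP}.

To prove it, take $\xi\in Q$, the corresponding $\eta$ and $y^*$, and any
$y$ with $|y-y^*|\le D_\sigma^{-2}$. Then $f=2\pi k+O(KD_\sigma^{-4})$,
and a shift of $\eta$ by $O(KD_\sigma^{-3})$ restores $f=2\pi k$. On the
resulting trajectory $|\partial_yf|\le CD_\sigma^{-2}$ by~(\ref{leaf}).
The determinant for the whole interval $[-n,l]$ is
$\det H_\tau\det H_\sigma\,\partial_yf$, so its modulus is at most
$CD_\tau/D_\sigma$. Deleting the site $l$ decreases $|\det H_\sigma|$ and
changes the factor $\partial_yf$ by $G_{1l}^2/G_{ll}$, of modulus at most
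$CD_\sigma^{-2}$. Deleting the site $-n$ acts in the same way, with
$CD_\tau^{-2}$. This bounds all four entries of $\M$. The area follows
because $(y,\xi)\mapsto(q_0,q_{-1})$ is injective with Jacobian
$\approx1/D_\tau$. A trajectory and a lift of $\eta$ to $[-10,10]$
determine both words. Therefore the areas of different pairs of given
lengths may be added, at the cost of a factor $4$.

It remains to count tangent pairs. We will use the following
\emph{bracketing} property. Suppose that $\sigma$ is extended by symbols
which confine $q_{l+1}$ between $\eta_1$ and $\eta_2$. The new curve $g$
lies between $g_\sigma(\cdot,\eta_1)$ and $g_\sigma(\cdot,\eta_2)$, so the
new $\Pi$ lies between $\Pi(\eta_1,\xi)$ and $\Pi(\eta_2,\xi)$. If also
$\Pi(\eta_1,\xi_1)=\Pi(\eta_2,\xi_2)=2\pi k$, the new $\Pi-2\pi k$ changes
sign between $\xi_1$ and $\xi_2$. It then has a root there, whatever the
new end point is. The same holds with past and future exchanged.

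For arbitrary phases we extend the two words in turn, keeping them linked
as in Newhouse's gap lemma~\cite{Newhouse}. A \emph{window} $S$ of slope
$V$ is an interval of $Q$ on which $|\psi'|\approx V$. For $V$ an integer
power of $e^{1/L}$, with $A\le V\le K/L$, the set $V\le|\psi'|\le e^{1/L}V$
consists of four windows of length $\approx V/(KL)$, which we call
\emph{shells}. A \emph{state} $i$ consists of a coarse word, with
determinant $D_i$ and window $S_i$, and a fine word on the other side of
the fold, with $D_{i+1}$ and $S_{i+1}$. We require that for every fine end
point in $S_{i+1}$ the equation $\Pi=2\pi k$ is solved by a coarse end
point in $S_i$. With $E_i=V_iD_i$ and a small fixed $\varepsilon>0$, we
also require
\bq\label{interlace}
K^{1/3+\varepsilon}\le E_{i+1}/E_i\le K^{1/2-\varepsilon}.
\ee
We construct a state $0$ below.

By~(\ref{Pi}) the coarse end points just mentioned fill an interval
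$U\subset S_i$ of length $\approx|S_{i+1}|D_i/D_{i+1}$. Append to the
coarse word any symbol $a$ for which the image of $h_a$ lies in $U$. There
are $\approx V_i|U|/2\pi$ such symbols when this number is large. The
extended word has $D_{i+2}\approx E_i$. By bracketing, every new end point
in $[-10,10]$ has a partner in $S_{i+1}$. We thus get a state $i+1$, with
the roles of the words exchanged, by taking for $S_{i+2}$ any shell for
which $E_{i+2}/E_{i+1}$ obeys~(\ref{interlace}). The required slope
$V_{i+2}\approx E_{i+2}/E_i$ lies between $K^{2/3}$ and
$K^{1-\varepsilon}$, so there are $\approx4(1/6-2\varepsilon)L^2$ such
shells. For $i\ge1$ the window $S_{i+1}$ is a shell and
$D_{i+1}\approx E_{i-1}$, so the number of symbols is
\[
\approx\frac{E_iE_{i+1}}{2\pi KL\,E_{i-1}^2}\ge
\frac{K^{3\varepsilon}}{2\pi L}\gg1 .
\]
Hence the number of successors of a state $i\ge1$ is at least
\[
b_i=\beta\,\frac{E_iE_{i+1}}{E_{i-1}^2},\qquad
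\beta=(1-12\varepsilon-o(1))\frac{L}{3\pi K}.
\]
Start with the future word as the coarse one and make $2N$ steps. By
induction on the number of steps, the sum of $\prod_{i=1}^{2N-1}b_i^{-1}$
over all histories is at least $1$. The product of the ratios in $b_i$
telescopes to $E_{2N-1}^2E_{2N}/(E_0^2E_1)\ge cD_\sigma^2D_\tau$. The last
step extends the past, so the final words form a tangent pair with
$D_\tau/D_\sigma\le K$. They determine the history, apart from the last
two shells. Therefore
\bq\label{count}
\sum_{(\sigma,\tau)}\frac1{D_\sigma^2D_\tau}\ge c\,\beta^{2N}.
\ee

To construct a state $0$ we look for a trajectory such that, for some
$d\in\{0,1,2\}$ and a small absolute constant $c_0$,
\bq\label{seed}
q_0=q_{d+1}=q_c,\qquad
|\cos q_j|\ge c_0\ \mbox{ for }1\le|j|\le d\mbox{ and }j=-d-1 .
\ee
Its two words of length $d$ have $D_0\asymp D_1\asymp K^d$. Take
$\eta=q_c$ and $\xi=q_{-d-1}\in Q$. At $y=q_c$ we have $f=2\pi k$ and
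$\partial_yf=O(1/K)$, so $\Pi=2\pi k+O(K^{-3})$. Let $S_0$ be a shell next
to $q_c$ with $V_0\approx K^{0.6}$. By~(\ref{Pi}) the partners of its
points fill an interval $S_1$ within $O(K^{-0.4})$ of $q_{-d-1}$. This is
a window with $V_1\asymp K$, so $E_1/E_0\asymp K^{0.4}$, as required. The
first step is possible because $V_0|S_0|\gg1$.

We now show that~(\ref{seed}) can be met after moving the fold by at most
one kick. Write $\simeq$ for equality modulo $2\pi$ up to $O(c_0)$.
Trajectories with $q_0=q_c$ satisfy
$q_1+q_{-1}=\gamma\equiv\psi(q_c)+\omega_0$. If~(\ref{seed}) fails for
$d=0$, then $\gamma\simeq\pi$ or $\gamma\simeq0$.

If $\gamma=\pi+\gamma'$ with $\gamma'=O(c_0)$, put $q_1=u\in[-1,1]$. Then
\bq\label{sweep}
q_{-2}-q_2=\mbox{const}-4u-2K\sin(\gamma'/2)\cos(u-\gamma'/2).
\ee
This changes by $4>\pi$ between $u=\gamma'/2\pm1/2$. The points $u$ with
$q_2=q_c$ modulo $2\pi$ are $O(1/K)$ apart, and between neighbouring
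ones~(\ref{sweep}) changes by $O(c_0)$. At one of them
$|\cos q_{-2}|\ge1/2$, which gives~(\ref{seed}) with $d=1$.

If $\gamma\simeq0$, take its representative $\gamma=O(c_0)$. Then
\[
q_{-2}+q_2=2\gamma-2q_c+\omega_1+\omega_{-1}+2K\sin(\gamma/2)\cos(u-\gamma/2).
\]
By the same spacing argument, failure for $d=1$ forces this sum to stay
within $O(c_0)$ of a single multiple of $\pi$. Hence $K\gamma=O(c_0)$, and
the sum is $\simeq\omega_1+\omega_{-1}-\pi$. Suppose that it is
$\simeq\pi$. While $u$ stays within $O(1/K)$ of $\gamma/2$, the sum is
constant up to $O(K^{-2})$, and $q_2$ runs through $[-1,1]$ modulo $2\pi$.
So~(\ref{sweep}) holds up to $o(1)$ for $q_{-3}-q_3$ as a function of
$q_2$, and we obtain~(\ref{seed}) with $d=2$.

Thus failure of~(\ref{seed}) for a fold at time $j$ implies
$\omega_j\simeq-\psi(q_c)$ and $\omega_{j+1}+\omega_{j-1}\simeq\pi$. We
may also use the mirror system $(q,\omega)\to(-q,-\omega)$, which has the
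same $P(\lambda,t)$. Failure for both systems at time $j$ gives
$2\psi(q_c)\simeq0$. Failure at $j\pm1$ as well would give
$\omega_{j+1}+\omega_{j-1}\simeq0$, a contradiction for small $c_0$. So
one of any three consecutive times admits a state $0$.

Now let $0<\alpha<3/4$. Place the fold at such a time, with $n'$ more
kicks before it than after it, where $4\alpha t/3-6\le n'\le4\alpha t/3$.
Take the pairs in~(\ref{count}) with $2N=t-n'-2d-1$. Extend $\tau$ by the
words $\rho$ of length $n'$ from~(\ref{words}), taken at the exponent
$3L/4$. By bracketing, $(\sigma,\tau\rho)$ is again a tangent pair. By
(\ref{mult}) and~(\ref{fold}), $\|\M\|\le CD_\rho\le e^{\lambda t}$ for
large $t$, and
\[
P(\lambda,t)\ge c\,\beta^{t-n'}e^{n'[\Phi(3L/4)-o(1)]}.
\]
Since $\varepsilon$ is arbitrary, this completes the proof
of~(\ref{every}). The choice $0\le n'\le5$ shows in addition that
$\|\M(t)\|$ is bounded by a constant $C$ on an area at least $c\beta^t$.

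We turn to random phases and begin with the upper bound
in~(\ref{typical}). The point is that a fixed sequence of phases leaves
little room for stretching weaker than $\sqrt K$. Call a time $j$
\emph{small} if $|v_j|<\sqrt K/L$ and \emph{free} if $|v_j|\ge K/L$. If
$j$ is small, $\psi(q_j)$ is within $O(L^{-2})$ of $\pm\psi(q_c)$ modulo
$2\pi$. If $j\pm1$ are not free, $q_{j\pm1}$ are within $O(1/L)$ of
critical points. When both happen, (\ref{rec}) places $\omega_j$ in one of
eight fixed arcs of length $O(1/L)$. By the law of large numbers, almost
surely and for large $t$, the numbers of small and free times on
\emph{every} trajectory obey
\bq\label{constraint}
N_s\le2N_f+O(t/L).
\ee
Fix $\theta>0$ and put $s=1-\theta/L$. Then
\[
\langle\|\M\|^{-s}\rangle\le C\,L^{O(t/L)}Z_t,\qquad
Z_t=\big\langle|\det H|^{-s}L^{(2N_f-N_s)/4}\big\rangle .
\]
Only now do we average over the phases, which makes $v_1,\dots,v_t$
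independent. We fix the sets of small and free times and integrate over
the small $v_j$ one by one, as in the fractional moment method~\cite{AM}.
The determinant equals $v_j-v'$ times the minor without the site $j$,
where $v'$ does not depend on $v_j$. Each integration removes that site at
the cost of a factor at most
\[
\sup_{v'}\mathbb E\big[|v-v'|^{-s};|v|<\sqrt K/L\big]=O(L/K),
\]
with a constant depending on $\theta$. The remaining determinant has
modulus at least $\prod(|v_j|-1)$ over the remaining sites. Summing over
the sets of times and using the integral in~(\ref{z}), we find
\[
\mathbb EZ_t\le\Big[(1+o(1))z(\theta)+L^{1/2}O\Big(\frac{\ln L}K\Big)
+L^{-1/4}O\Big(\frac LK\Big)\Big]^t .
\]
The last two terms are $o(L/K)$. Markov's inequality and the
Borel--Cantelli lemma give, almost surely,
\bq\label{upper}
\limsup_{t\to\infty}t^{-1}\ln\langle\|\M\|^{-s}\rangle
\le-\ln\frac{\pi K}L+\Gamma(\theta)+o(1).
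\ee
Finally, $P(\lambda,t)\le e^{s\lambda t}\langle\|\M\|^{-s}\rangle$.
Finitely many positive $\theta$ approximate $I(\alpha)$ on $[0,1-\delta]$
to any accuracy, so $F_+\le\Phi+o(1)$.

For the matching lower bound we must remove the restriction
(\ref{interlace}). We use Kaufman's method for Marstrand's projection
theorem~\cite{Kaufman}, a theorem applied to tangencies by Palis and
Yoccoz~\cite{PY}. Draw infinite words $\sigma,\tau$ with independent
symbols of probability $\mu(a)=w_a^{-2}/z(0)$, and let $\sigma|l$ denote
the first $l$ symbols. The mean of $\ln w_a$ is $\approx3L/4$. By
(\ref{mult}) and the subadditive ergodic theorem, almost surely
\bq\label{chi}
l^{-1}\ln D_{\sigma|l}\to\chi,\qquad n^{-1}\ln D_{\tau|n}\to\chi,
\ee
with a constant $\chi\approx3L/4$. Infinite words define limiting curves
$g_\sigma(y)$, $g_\tau(y)$, whose slopes are Lipschitz with constant
$o(1)$, and a maximum $\Pi(\sigma,\tau)$. We will show that the
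distribution of $\Pi$ has an absolutely continuous part.

Along an infinite word the slopes $\kappa_j=dq_{j+1}/dq_j$ satisfy
$\kappa_j=1/(v_{j+1}-\kappa_{j+1})$ and $|\kappa_j|\le2/A$. For two such
trajectories let $e_j$ be the distance from $q_j$ to $\tilde q_j$ modulo
$2\pi$. Then
\bq\label{lip}
|\kappa_j-\tilde\kappa_j|\le e_j+e_{j+1}.
\ee
Indeed, $e_{j+2}\le e_j+(K+2)e_{j+1}$. So (\ref{lip}) at $j+1$ bounds the
left side at $j$ by $4A^{-2}[e_j+(2K+3)e_{j+1}]$. This proves the claim
for truncated continued fractions, and hence in the limit.

From now on all words begin with one fixed symbol of weight
$w\approx K^{3/4}$. For two future words put
$\Delta(y)=g_\sigma(y)-g_{\tilde\sigma}(y)$. Here $e_1=|\Delta|$,
$e_2\le2w|\Delta|$ and $|v_1-\tilde v_1|\approx K|\Delta|$.
Using~(\ref{lip}) at $j=1$ we get
\bq\label{trans}
|\Delta'|\approx Kw^{-2}|\Delta|\approx K^{-1/2}|\Delta| .
\ee
The curve $g_\sigma$ depends on $y$ and $\omega_1$ only through
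$y-\omega_1$. Hence $|\Delta|\approx\Delta_+$ throughout, where $\Delta_+$
is its value at $y=\omega_1=0$. Define $\Delta_-$ likewise for two past
words, and put $R=\Pi(\sigma,\tau)-\Pi(\tilde\sigma,\tilde\tau)$. With all
the other $\omega_j$ fixed,
\bq\label{marstrand}
\mbox{Prob}_{\omega_1}\{|R|\le r\}\le Cr/\sqrt{\Delta_+\Delta_-}\,.
\ee
To see this, suppose first that $\Delta_+/\Delta_-\notin[1/2,2]$. Then
$|R|\ge\max(\Delta_+,\Delta_-)/3$, which suffices. Otherwise the two
maxima are $O(K^{-3/2}\Delta_+)$ apart in $y$, by~(\ref{trans}). Since
$\partial\Pi/\partial\omega_1=g_\sigma'(y^*)$, we have
$|\partial R/\partial\omega_1|\approx K^{-1/2}\Delta_+$ for all
$\omega_1$, and~(\ref{marstrand}) follows again.

If $\sigma$ and $\tilde\sigma$ first differ at the place $i+1$, then
$|q_{i+1}-\tilde q_{i+1}|\ge K^{-2}$. For different intervals $J$ this is
clear. For different integers $k$ it follows from
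\[
2\pi\le(K+3)|q_{i+1}-\tilde q_{i+1}|+|q_{i+2}-\tilde q_{i+2}|,
\]
because the last term is at most $2\pi-A/K$. Thus $\Delta_+\ge c/W_i$,
where $W_i=\prod_{j\le i}2w_{a_j}$. Call a word \emph{good} if
$\mu(\sigma|i)\le C_1W_i^{-0.6}$ for all $i$. The mean of $-\ln\mu(a)$ is
$\approx L/2$, which exceeds $0.6\cdot3L/4$. So good words have positive
probability when $C_1$ is large. For good $\sigma$,
\[
\int\Delta_+^{-1/2}d\mu(\tilde\sigma)\le C\sum_i\mu(\sigma|i)W_i^{1/2}\le C,
\]
and the same holds for the past. Let $\nu$ be the distribution of $\Pi$
restricted to pairs of good words. Integrate~(\ref{marstrand}) over two
such pairs and use Fatou's lemma. For almost every $\omega_1$ this gives
$\liminf_{r\to0}\nu([x-r,x+r])/r<\infty$ at $\nu$-almost every $x$. A
finite measure with this property is absolutely
continuous~\cite{Mattila}.

Fix a typical sequence $(\omega_j)_{j\ne0}$. By Egorov's theorem there is
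a set ${\cal G}$ of good pairs, of positive probability, on
which~(\ref{chi}) holds uniformly. The variable $\omega_0$ only shifts
$\Pi$. By the Lebesgue differentiation theorem there is a set of
$\omega_0$ of positive measure for which, with some $c(\omega)>0$ and all
small $r$,
\bq\label{near}
(\mu\times\mu)\{(\sigma,\tau)\in{\cal G}:\
\mbox{dist}(\Pi,2\pi\mathbb Z)\le r\}\ge c(\omega)\,r .
\ee
Fix $\varepsilon>0$. Take $l$ large, $n\ge(1+\varepsilon)l$ and
$r=e^{-(\chi+\varepsilon)l}$, and truncate the pairs in~(\ref{near}) to
the lengths $l$ and $n$. By bracketing, $\Pi(\sigma,\tau)$ is a value of
the truncated function $\Pi(\eta,\xi)$ on the closure of $Q\times Q$.
Both $r$ and $1/D_{\tau|n}$ are much smaller than $1/D_{\sigma|l}$, so
by~(\ref{Pi}) the truncated pairs are tangent. By~(\ref{mult}),
\[
\frac1{D_{\sigma|l}^2D_{\tau|n}}\ge
D_{\tau|n}\,\mu(\sigma|l)\,\mu(\tau|n)\,[z(0)e^{-o(1)}]^{n+l}.
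\]
Summing with the help of~(\ref{fold}) and~(\ref{near}) gives
\bq\label{lucky}
\mbox{area}\{\|\M\|\le e^{\chi(n-l)+\varepsilon n}\}\ge
e^{\chi(n-l)-2\varepsilon n}[z(0)e^{-o(1)}]^{n+l}.
\ee
Thus, for some nonrandom $l_0$, the event that~(\ref{lucky}) holds for all
$l\ge l_0$ and $n\ge(1+\varepsilon)l$ has positive probability. By the
ergodic theorem its time shifts occur, almost surely, along a sequence
with a positive limiting density. So the fold can be placed within $o(t)$
of any prescribed fraction of the time $t$. For $0<\lambda<\chi$ and small
$\varepsilon$ choose $n+l=t-1$ and
$\chi(n-l)=(\lambda-2\varepsilon)t+o(t)$. Letting $\varepsilon\to0$ along
a sequence, we obtain
$F_-(\lambda)\ge\lambda+\ln z(0)-o(1)\ge\Phi(\lambda)-o(1)$. For
$\lambda\ge\chi$ the same bound is already contained in~(\ref{every}).
This completes the proof of~(\ref{typical}).

The negative moments follow at once. Since $\|\M\|\ge1$, the
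bound~(\ref{upper}) with arbitrarily small $\theta$ applies to all
$m\ge1$. In the other direction,
$\langle e^{-m\lambda_tt}\rangle\ge e^{-m\lambda t}P(\lambda,t)$, and we
let $\lambda\to0$. For almost all phases the lower and upper limits as
$t\to\infty$ therefore satisfy
\bq\label{moment}
t^{-1}\ln\langle e^{-m\lambda_tt}\rangle\ \longrightarrow\
-\ln\frac{\pi K}{\ln K}+o(1),\qquad m\ge1,
\ee
uniformly in $m$. For $m=1-\theta/L$ with fixed $\theta>0$, the choice
$\alpha=\Gamma'(\theta)$ shows that $\Gamma(\theta)>0$ is added on the
right. So the threshold $m=1$ is sharp. It matters that the phases are
fixed. Averaging the first moment over them increases the right side
of~(\ref{moment}) by at least $\ln4-o(1)$~\cite{note}, so treating
successive stability matrices as independent gives the wrong rate.

These results are asymptotic in $K$, and we make no claim for the values
$K=11$ and $20$ simulated in Ref.~\cite{SP}. Equation~(\ref{typical})
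gives the slope $1+o(1)$ across any interval of fixed length. It does not
decide the derivative at the origin, or the exact equality of the rates
in~(\ref{moment}), at fixed $K$. For the standard map we have only the
lower bound. No matching upper bound can hold at all large $K$, because
elliptic islands, which give $F(0)=0$, exist for a residual set of large
parameters~\cite{Duarte}. The proof of~(\ref{every}) does not use islands.

In conclusion, folds alone give the standard map
$F_-(0)\ge-\lambda_0+\ln\ln K-\ln6\pi-o(1)$ at every large $K$. For
typical random phases the value is $-\lambda_0+\ln\ln K-\ln2\pi+o(1)$, and
the spectrum follows a line of unit slope, up to $o(1)$, as far as
$\lambda=\frac34\ln K$. Trajectories with a single fold, approached and
left at the reduced rate $\frac34\ln K$, suffice to produce this line.

One application is to the regime where the Loschmidt echo is given by
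$\langle e^{-\lambda_tt}\rangle$~\cite{losch}. There, for any phases, its
decay rate falls below $\lambda_0$ by an amount which grows without bound
with $K$.

\begin{thebibliography}{99}
\bibitem{note} Solve $u_{j+1}=v_ju_j-u_{j-1}$ with $u_1=1$ and
$u_0\in[1,2]$, and put $\zeta_j=u_{j+1}/u_j=v_j-1/\zeta_{j-1}$. Keep only
the histories with $L/K\le|\zeta_j|\le K/L$ for $1\le j\le t$. For
independent $v_j$ the conditional density of each $\zeta_j$ on this set is
at least $1/(\pi K)$. The mean inverse length of the vector
$(u_{t+1},u_t)$ is therefore at least $K^{-1}[4\ln(K/L)/(\pi K)]^t$. By
the singular value decomposition, the integral of this inverse length over
$u_0$ is at most $C(1+\ln\|\M\|)/\|\M\|\le Ct/\|\M\|$. Hence
$\mathbb E\langle e^{-\lambda_tt}\rangle\ge
ct^{-1}[4\ln(K/L)/(\pi K)]^t$.
\end{thebibliography}

\end{document}
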